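# Testing Functional Equations over the Reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which properties of functions $f:\mathbb R^n\to\mathbb R$ can be tested with a number of exact queries independent of $n$. Arora, Bhattacharyya, Fleming, Kelman and Yoshida gave a distribution-free tester for low-degree polynomials, and asked whether it is part of a general theory like the one known over finite fields. We give such a theory for analytic and meromorphic functions.

We show that a finite-dimensional, linear-invariant class of such functions is testable if and only if it is determined by its restrictions to generic subspaces of some fixed dimension. In that case it has a one-sided distribution-free tester with $O(1/\varepsilon)$ queries, and the Gaussian distance to it can be estimated. We also show that every non-degenerate analytic functional equation is testable: if the equation has $m$ terms, then $\mathrm{poly}(m)/\varepsilon$ queries suffice to test whether $f$ is a meromorphic solution.

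## 1 Introduction

Property testing began with functional equations. Blum, Luby and Rubinfeld [BLR93] tested Cauchy's equation $f(x+y)=f(x)+f(y)$, and Rubinfeld and Sudan [RS96] tested the finite-difference equation of polynomials. Over finite fields these results grew into a general theory. Kaufman and Sudan [KS08] identified invariance as the reason such tests work, and Bhattacharyya, Fischer, Hatami, Hatami and Lovett [BFHHL13] proved that every locally characterized affine-invariant property is testable.

Over $\mathbb R^n$, progress has come one property at a time. Fleming and Yoshida [FY20] treated linearity, and Arora, Bhattacharyya, Fleming, Kelman and Yoshida [ABFKY23] treated polynomials of degree $d$. The latter paper ends its introduction by asking which other functional equations are testable, and whether testability can be characterized under natural assumptions. We address both questions.

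We use the exact-query model of those papers. The input is a Borel function $f:\mathbb R^n\to\mathbb R$, with no continuity or boundedness assumed. A *property* is a sequence $\mathcal P=(\mathcal P_n)_{n\ge1}$, where $\mathcal P_n$ is a set of meromorphic functions on $\mathbb R^n$. Real-analytic functions are a special case. We write $g(x)=*$ when $g$ is singular at $x$, and define
$$\mathrm{dist}_{\mathcal D}(f,\mathcal P)=\inf_{g\in\mathcal P_n}\ \Pr_{x\sim\mathcal D}\big[g(x)\notin\{f(x),*\}\big].$$
The input *satisfies* $\mathcal P$ if it equals some $g\in\mathcal P_n$ wherever $g$ is regular.

A *tester* queries $f$ and samples from $\mathcal D$. With probability at least $2/3$, it must accept if $f$ satisfies $\mathcal P$ and reject if $\mathrm{dist}_{\mathcal D}(f,\mathcal P)>\varepsilon$. It is *one-sided* if it accepts with probability $1$ in the first case. It is *distribution-free* if it works for every unknown $\mathcal D$. We write $\gamma$ for the standard Gaussian distribution.

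### 1.1 Our Contributions

A property is *linear-invariant* if it is closed under composition with linear maps $\mathbb R^k\to\mathbb R^n$. It is *finite-dimensional* if each $\mathcal P_s$ depends analytically on a finite number $d_s$ of parameters; see Section 2. The following condition turns out to decide testability.

**Definition 1.1.** Let $F$ be analytic on a convex open set $B\subseteq\mathbb R^n$. A matrix $A\in\mathbb R^{n\times k}$ is *good* for $F$ if $A^{-1}(B)\neq\emptyset$ and $F\circ A$ extends from $A^{-1}(B)$ to a member of $\mathcal P_k$. The property $\mathcal P$ is *$k$-determined* if every such $F$ whose good $n\times k$ matrices form a non-null set extends to a member of $\mathcal P_n$.

This condition concerns analytic functions only, and involves no corrupted values or error rates.

**Theorem 1.2.** *For a finite-dimensional, linear-invariant property $\mathcal P$, the following are equivalent.*

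- **(a)** *For $\mathcal D=\gamma$ and $\varepsilon=1/2$, some tester, possibly adaptive and two-sided, makes a number of queries independent of $n$.*
- **(b)** *$\mathcal P$ is $k$-determined for some $k$.*
- **(c)** *$\mathcal P$ has a one-sided, non-adaptive, distribution-free tester with $O(1/\varepsilon)$ queries, independently of $n$.*
- **(d)** *For every $\eta>0$, $\mathrm{dist}_\gamma(f,\mathcal P)$ can be estimated within $\pm\eta$, with probability $2/3$, using a number of queries independent of $n$.*

*More precisely, let $k\ge2$. If $\mathcal P$ is $k$-determined, the tester in (c) makes $d_k+1+\lceil2/\varepsilon\rceil(d_3+2)$ queries. If it is not, then in some dimension $n>k$ every tester as in (a) needs $\Omega(n)$ queries.*

Our second result concerns equations of the form
$$\Phi\big(f(L_1X),\dots,f(L_mX)\big)=0,\qquad X=(x_1,\dots,x_r)\in(\mathbb R^n)^r.\tag{1}$$
Here $\Phi$ is an entire function, for instance a polynomial, and the *terms* $L_iX=\sum_jc_{ij}x_j$ are nonzero linear forms with real coefficients. The equation is *non-degenerate* if $\Phi\not\equiv0$ and no two terms are proportional. A *meromorphic solution* is a real-valued function that extends meromorphically to $\mathbb C^n$ and satisfies (1) whenever all $m$ values are defined.

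**Theorem 1.3.** *Consider a finite system of equations of the form (1), with $m$ terms in total, at least one of which is non-degenerate. The property of being a meromorphic solution has a one-sided, non-adaptive, distribution-free tester with $O(m^5+m^4/\varepsilon)$ queries. It also satisfies (d) of Theorem 1.2.*

The bound does not depend on $n$, $r$, $\Phi$ or the coefficients. The theorem covers the equations of Cauchy, Jensen, Fréchet and d'Alembert, and all algebraic addition theorems, such as those of the tangent and of elliptic functions. It also covers every nontrivial affine-invariant equation, meaning one with $\sum_jc_{ij}=1$ for all $i$, since distinct affine forms are never proportional. It is thus a real counterpart of the theorem of [BFHHL13].

The choice of solution class matters. In Section 5 we exhibit an affine-invariant polynomial equation whose *real-analytic* solutions are not testable.

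The characterization also applies to classes that are not given by equations.

**Corollary 1.4.** *Let $\Gamma:\mathbb R^r\times\mathbb R^w\to\mathbb R$ be real-analytic. The class of functions $x\mapsto\Gamma(Wx,\theta)$, with $W\in\mathbb R^{r\times n}$ and $\theta\in\mathbb R^w$, has a one-sided distribution-free tester with $O(r^2+(r+w)/\varepsilon)$ queries.*

For example, $\Gamma$ can be any fixed neural network architecture with analytic activations, $r$ first-layer units and $w$ remaining parameters.

### 1.2 Related Work

Rubinfeld [Rub99] proved robustness for several families of functional equations, including addition theorems. Ergün, Kumar and Rubinfeld [EKR01] studied approximate versions. These works use finite domains and algebraic features of the particular equations.

The tester of [ABFKY23] makes $O(d^5+\frac{d^2}{\varepsilon}\log\frac1\varepsilon)$ queries and assumes that $f$ is bounded on a ball. Arora, Kelman and Meir [AKM25] obtained the optimal dependence on $\varepsilon$. Arora, Bhattacharyya, George John and Sen [ABGS26] tested sparsity properties with approximate queries. For polynomials, Theorem 1.3 gives a larger power of $d$ in the $1/\varepsilon$ term than these specialized testers.

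Over finite fields, Yoshida [Yos14] characterized the testable affine-invariant properties, Hatami and Lovett [HL13] showed that testing implies distance estimation, and Tidor and Zhao [TZ22] treated linear-invariant properties. Their main tool, higher-order Fourier analysis, plays no role here.

Closest to Corollary 1.4 is the work of De, Mossel and Neeman [DMN19], who test Boolean linear juntas of bounded surface area under $\gamma$. Czumaj and Sohler [CS25] test neural networks by querying weights rather than values.

### 1.3 Proof Overview

Like [FY20, ABFKY23], we follow the plan of Halevy and Kushilevitz [HK07]: find a member $g$ of the property, and compare it with $f$ on samples from $\mathcal D$. Those papers define $g$ by a majority vote over linear interpolation formulas. A general property has no such formula. We instead show that, with probability $1$, any local fit to $f$ comes from a global member of the property.

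**Fits are never accidental.** Suppose a member of $\mathcal P_s$ fits a function at $d_s+1$ random points. Each point lowers the dimension of the set of candidates, so almost surely the fit holds on a set of positive measure. This dimension count is in the spirit of Sontag [Son02].

**From lines to the whole space.** Suppose $f$ agrees with an analytic function on a positive-measure part of many lines. We prove that it then agrees with an analytic function on a positive-measure subset of $\mathbb R^n$. One may view this as a line-versus-point test [AS03] with agreement threshold zero. It is related to the theorems of Hartogs and Siciak [Sic69] on separate analyticity. The proof uses approximate Taylor polynomials (cf. [LT94]) and a convergence argument of the kind used by Lelong [Lel51].

**Evaluating $g$.** By the first two steps, a fit on one random subspace singles out a global function $g$. To compute $g(p)$, we fit again on a subspace that contains $p$ and overlaps the first. A similar use of advice appears in local list decoding [STV01].

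**Equations.** Differentiating a non-degenerate equation often enough gives a system of differential equations whose solutions depend on boundedly many initial values. This idea goes back to Abel. The work lies in handling an arbitrary $\Phi$ and the singular points of the system.

**The lower bound.** If $\mathcal P$ is not $k$-determined, a linear change of coordinates produces a function that is far from $\mathcal P$ but satisfies it on almost all hyperplanes in a suitable family. A tester must then distinguish $n-1$ Gaussian dimensions from $n-2$.

### 1.4 Further Remarks

Our bounds concern query complexity. The testers solve a fitting problem in a fixed dimension, and we do not bound its computational cost. The proofs use exact values, so we do not generalize the finite-precision testers of [ABFKY23]. A theory for approximate queries, or for piecewise analytic classes, would need other ideas.

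### 1.5 Organization

Section 2 contains preliminaries. Section 3 proves (b)$\Rightarrow$(c) of Theorem 1.2, and Section 4 proves Theorem 1.3. Section 5 proves (a)$\Rightarrow$(b), and Section 6 proves (b)$\Rightarrow$(d). The implications (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a) are immediate. Corollary 1.4 is proved in Appendix A.

## 2 Preliminaries

"Null" and "a.e." refer to Lebesgue measure. We write $[y_1,\dots,y_k]$ for the matrix with columns $y_i$.

**Meromorphic functions.** A *meromorphic function on $\mathbb R^n$* is a meromorphic function on a connected complex neighborhood of $\mathbb R^n$ that is real at real points. We identify two such functions if they agree near $\mathbb R^n$. A point is *regular* if the function is holomorphic there, and almost every real point is regular.

We often use the *identity principle*: two meromorphic functions on a convex open set that agree on a set of positive measure coincide.

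The composition $g\circ A$ is defined when the image of $A$ contains a regular point of $g$. Then $Au$ is regular for a.e. $u$. Linear invariance requires $g\circ A\in\mathcal P_k$ whenever $g\in\mathcal P_n$ and the composition is defined. All properties below are linear-invariant.

For a Borel function $f$, let
$$\mathrm{List}_{\mathcal P}(f)=\{g\in\mathcal P_n:\ g=f\text{ on a set of positive measure}\}.$$
The agreement sets $\{g=f\}$ of distinct members have null intersection, so this list is countable.

**Measurability.** We assume that $\mathcal P_n=\{g_\omega:\omega\in\Omega_n\}$, where $\Omega_n$ is a standard Borel space and $(\omega,x)\mapsto g_\omega(x)$ is Borel. A set defined by a Borel condition preceded by "there exists $\omega$" is then Suslin, hence universally measurable [Kec95]. This justifies our uses of Fubini's theorem.

**Definition 2.1.** $\mathcal P_s$ has *dimension at most $d$* if there are a Borel map $\theta:\Omega_s\to\mathbb R^d$ and countably many analytic *charts* $H_j:\Theta_j\times B_j\to\mathbb R$ with the following property. Here $\Theta_j\subseteq\mathbb R^d$ is open and $B_j\subseteq\mathbb R^s$ is an open ball. For every $\omega$ and every regular point $u$ of $g_\omega$, some $j$ satisfies
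$$\theta(\omega)\in\Theta_j,\qquad u\in B_j,\qquad g_\omega=H_j(\theta(\omega),\cdot)\ \text{ on }B_j.$$
The property $\mathcal P$ is *finite-dimensional* if every $\mathcal P_s$ has dimension at most some $d_s<\infty$.

**Two results from analysis.**

**Fact 2.2** (Remez inequality [BG73]). *Given $n,R$ and $\mu>0$, there is $C$ with the following property. If $V\subseteq[-R,R]^n$ has measure at least $\mu$ and $q$ is a polynomial of degree at most $N$, then $|q|\le C^N\sup_V|q|$ on the complex unit polydisc.*

**Fact 2.3** (Rothstein's theorem [Rot50, JP03]). *Let $\varphi$ be holomorphic on $\Delta\times\{|t|<\rho\}$, where $\Delta\subset\mathbb C^n$ is a polydisc. Suppose $\varphi(y,\cdot)$ extends meromorphically to $\mathbb C$ for all $y$ in a set $V\subseteq\Delta\cap\mathbb R^n$ of positive measure in $\mathbb R^n$. Then $\varphi$ extends meromorphically to $\Delta\times\mathbb C$.*

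This form follows from [JP03, Theorem 4.1 and step (4) of its proof]. There $\varphi$ is extended to a domain $\{|t|<R(y)\}$, with $-\log R$ plurisubharmonic and $R=\infty$ on $V$ outside a pluripolar set. Since $V$ is not pluripolar, $R\equiv\infty$.

**Generic restrictions.**

**Lemma 2.4.** *Suppose the good $n\times K$ matrices for $F:B\to\mathbb R$ form a non-null set, and let $k\le K$. Then so do the good $n\times k$ matrices with all columns in $B$. In particular, a $k$-determined property is $K$-determined.*

*Proof.* For each good $A$, some rational $K\times k$ matrix $T$ of rank $k$ puts all columns of $AT$ in $B$. Then $AT$ is good by linear invariance. A single $T$ works for a non-null set of $A$. The map $A\mapsto AT$ is a linear surjection, so preimages of null sets under it are null. ∎

**Lemma 2.5.** *Let $g$ be meromorphic on $\mathbb R^n$ and $p\in\mathbb R^n$. For a.e. $Y=[y_1,y_2]$, the function $g\circ[Y,p]$ is defined, and its value at $(0,0,1)$ is $g(p)$. This includes the case $g(p)=*$.*

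*Proof.* The composition is defined whenever $y_1$ is regular, and the claim is clear if $p$ is regular. Otherwise write $g=a/b$ near $p$, with $a,b$ coprime holomorphic germs and $b(p)=0$.

If the composition is regular at $(0,0,1)$, then near $0\in\mathbb C^2$ the function $a(p+Yu)$ vanishes wherever $b(p+Yu)$ does. This is impossible if $a(p)\ne0$.

If $a(p)=0$, then $Z=\{a=b=0\}$ has codimension at least $2$, and so does its tangent cone at $p$. For a.e. $Y$, the map $Y$ is injective and $Y\mathbb C^2$ meets this cone only at $0$. Then $u=0$ is an isolated solution of $p+Yu\in Z$. But a holomorphic function of two variables has no isolated zeros, so this case is impossible too. ∎

## 3 The Distribution-Free Tester

Fix a finite-dimensional property $\mathcal P$ and an integer $k\ge2$. The tester rejects as soon as a subroutine does.

> **Algorithm 1.**
> 1. Sample $y_1,\dots,y_k\sim\gamma$. Set $A=[y_1,\dots,y_k]$ and $h_0=\mathrm{Fit}(A)$.
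> 2. Repeat $\lceil2/\varepsilon\rceil$ times: sample $p\sim\mathcal D$, and **reject** if $\mathrm{Eval}(p)\notin\{f(p),*\}$.
> 3. **Accept.**
>
> **Fit$(M)$**, for $M\in\mathbb R^{n\times s}$. Sample standard Gaussian points $u_0,\dots,u_{d_s}\in\mathbb R^s$ and query each $f(Mu_i)$. Return an $h\in\mathcal P_s$ with $h(u_i)=f(Mu_i)$ for all $i$. **Reject** if there is none.
>
> **Eval$(p)$.** Set $h=\mathrm{Fit}([y_1,y_2,p])$. **Reject** unless $h(u_1,u_2,0)=h_0(u_1,u_2,0,\dots,0)$ for a.e. $(u_1,u_2)$. Return $h(0,0,1)$.

The next lemma describes what the subroutines compute. The auxiliary property $\mathcal Q$ will be useful in Section 4.

**Lemma 3.1.** *Let $\mathcal Q\supseteq\mathcal P$ be a $k$-determined property, and fix $p\in\mathbb R^n$. The following hold almost surely.*

1. *If $f$ equals $g\in\mathcal P_n$ at all regular points of $g$, then Step 1 does not reject and $\mathrm{Eval}(p)$ returns $g(p)$.*
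2. *For arbitrary $f$, either Step 1 rejects or it determines a function $g\in\mathrm{List}_{\mathcal Q}(f)$, not depending on $p$, such that $\mathrm{Eval}(p)$ rejects or returns $g(p)$.*

*Proof of (b)$\Rightarrow$(c), assuming Lemma 3.1.* By Lemma 2.4 we may assume $k\ge2$. Take $\mathcal Q=\mathcal P$. The queries are non-adaptive, and their number is as stated in Theorem 1.2. Part 1 gives acceptance with probability $1$.

Suppose $\mathrm{dist}_{\mathcal D}(f,\mathcal P)>\varepsilon$, and condition on an outcome of Step 1 that does not reject. By part 2 and Fubini's theorem, each round of Step 2 almost surely compares $f(p)$ with $g(p)$ or rejects, for one fixed $g\in\mathcal P_n$. Each round therefore rejects with probability more than $\varepsilon$. The acceptance probability is at most $(1-\varepsilon)^{2/\varepsilon}<1/3$. ∎

The rest of this section proves Lemma 3.1.

### 3.1 Fits on Random Points

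**Lemma 3.2.** *Let $f:\mathbb R^s\to\mathbb R$ be Borel, and let $\mathcal P_s$ have dimension at most $d$. For a.e. $(u_0,\dots,u_d)$, at most one member of $\mathcal P_s$ agrees with $f$ at all these points, and any such member lies in $\mathrm{List}_{\mathcal P}(f)$.*

*Proof.* Uniqueness follows from the second assertion, because a.e. $u_0$ lies in the agreement set of at most one member of the list.

Let $S\subseteq\mathbb R^d$ be a connected analytic submanifold of dimension $e$. Let $Z_S$ be the set of tuples $(u_0,\dots,u_e)$ on which $f$ agrees with some $g_\omega\notin\mathrm{List}_{\mathcal P}(f)$ having $\theta(\omega)\in S$. We show by induction on $e$ that $Z_S$ is null. The case $S=\mathbb R^d$ gives the lemma.

Take a tuple in $Z_S$, with witness $\omega$. Some chart $H_j$ represents $g_\omega$ near $u_0$, and $\theta(\omega)$ lies in a component $S'$ of $S\cap\Theta_j$. There are countably many pairs $(j,S')$, of two kinds.

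- *The function $H_j(\theta,\cdot)$ is the same for all $\theta\in S'$.* This is always so when $e=0$. The pair then determines $g_\omega$, by the identity principle. Hence $u_0$ lies in a null set that depends only on the pair.
- *It is not.* Then, for a.e. $u_0\in B_j$, the analytic function $H_j(\cdot,u_0)$ is non-constant on $S'$. Its level set at $f(u_0)$ is covered by countably many connected analytic submanifolds $S''$ of dimension $e-1$, since each zero of a nonzero analytic function is a simple zero of one of its derivatives. So $(u_1,\dots,u_e)$ lies in one of the null sets $Z_{S''}$.

Thus the section of $Z_S$ over a.e. $u_0$ is null. ∎

### 3.2 Analytic Representation from Lines

**Theorem 3.3.** *Let $E\subseteq\mathbb R^n$ and $f:E\to\mathbb R$ be Borel. Suppose that, for a non-null set of pairs $(x,v)$, the function $t\mapsto f(x+tv)$ agrees with an analytic function on an interval, on a positive-measure subset of $\{t:x+tv\in E\}$. Then $f$ agrees with an analytic function on a ball, on a positive-measure subset of $E$.*

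*Proof.* **Step 1: a uniform set of points.** Call $(x,v)$ *$M$-tame* if $x\in E$ and there is a holomorphic function $h$ on $\{|t|<1/M\}$ with the following properties:

- $|h|\le M$ and $h(0)=f(x)$;
- the set $T=\{t\in\mathbb R:\ x+tv\in E,\ f(x+tv)=h(t)\}$ has density $1$ at $0$;
- for every $\rho\le1/M$, the set $T$ misses at most a tenth of $(-\rho,\rho)$.

Such an $h$ is unique, and we call it $h_{x,v}$. By uniqueness and the Lusin–Suslin theorem, the tame pairs form a Borel set, on which the Taylor coefficients of $h_{x,v}$ are Borel functions.

For each pair $(x,v)$ in the hypothesis, Lebesgue's density theorem gives a positive-measure set of $s$ such that $(x+sv,v)$ is $M$-tame for some integer $M$. By Fubini's theorem, for some $M$ the set $G$ of $M$-tame pairs has positive measure.

Write $G_x=\{v:(x,v)\in G\}$. Since $\int|G_x|^n\,dx>0$, there is a basis $v_1,\dots,v_n$ for which
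$$E'=\{x:\ |G_x|>0\text{ and }v_1,\dots,v_n\in G_x\}$$
has positive measure. After an affine change of coordinates, $v_i=e_i$ and $0\in E'$ is a density point of $E'$.

We claim that
$$x,\ x+se_i\in E'\ \text{ and }\ |s|\le\tfrac1{2M}\quad\Longrightarrow\quad f(x+se_i)=h_{x,e_i}(s).\tag{2}$$
Indeed, consider the interval of radius $|s|$ around $s$. On it, $f(x+te_i)$ equals $h_{x,e_i}(t)$ outside measure $0.4|s|$, and equals $h_{x+se_i,e_i}(t-s)$ outside measure $0.2|s|$. These two analytic functions therefore coincide. Setting $t=s$ gives (2).

**Step 2: polynomial approximation at small scales.** Fix $N\ge0$ and let $\rho\to0$. Implied constants may depend on everything except $\rho$ and the point of evaluation. We construct polynomials $p_\rho$, of degree at most $N$ in each variable, such that
$$\rho w\in E'\quad\text{and}\quad|f(\rho w)-p_\rho(w)|=O(\rho^{N+1})\tag{3}$$
for all $w\in[-1,1]^n$ outside a set of measure $o(1)$.

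Fix disjoint closed intervals $I_0,\dots,I_N\subset[-1,1]$ of positive length. Choose nodes $\xi_{i,a}\in I_a$ and a point $w\in[-1,1]^n$ uniformly and independently. Every point of the grid
$$\prod_{i=1}^n\{\xi_{i,0},\dots,\xi_{i,N},w_i\}$$
has bounded density. Since $0$ is a density point of $E'$, the whole grid, scaled by $\rho$, lies in $E'$ with probability $1-o(1)$. Fix nodes for which this holds for a $1-o(1)$ fraction of $w$. Let $p_\rho$ interpolate $f(\rho\,\cdot)$ on the grid of nodes.

By (2) and Cauchy's estimates, on each axis-parallel line of the grid $f(\rho\,\cdot)$ is within $O(\rho^{N+1})$ of a polynomial of degree at most $N$. The nodes are separated, so the Lagrange weights are bounded. Hence replacing the value at $w_i$ by its interpolation from $\xi_{i,0},\dots,\xi_{i,N}$ costs $O(\rho^{N+1})$. Doing so for $i=1,\dots,n$ in turn gives (3).

**Step 3: the Taylor coefficients are polynomials in the direction.** Let $V\subseteq G_0$ be bounded and of positive measure, and write $h_{0,v}(t)=\sum_ja_j(v)t^j$. Choose $c>0$ with $cV\subseteq[-1,1]^n$, and put $I=[c/2,c]$.

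The map $(t,v)\mapsto tv$ sends Lebesgue measure on $I\times V$ to a measure of bounded density. So (3) holds at $w=tv$ outside a subset of $I\times V$ of measure $o(1)$. By tameness and bounded convergence, the same is true of the identity $f(\rho tv)=h_{0,v}(\rho t)$. Therefore, for all $v\in V$ outside a set of measure $o(1)$,
$$\Big|p_\rho(tv)-\sum_{j\le N}a_j(v)\rho^jt^j\Big|=O(\rho^{N+1})\qquad\text{for at least half of all }t\in I.$$

The expression inside the absolute value is a polynomial in $t$ of degree at most $nN$. By Fact 2.2, all its coefficients are $O(\rho^{N+1})$. Let $p_\rho^{[N]}$ be the homogeneous part of $p_\rho$ of degree $N$. The coefficient of $t^N$ shows that $\rho^{-N}p_\rho^{[N]}\to a_N$ in measure on $V$.

A finite-dimensional space of functions is closed under convergence in measure. Hence $a_N=F_N$ a.e. on $V$, for some homogeneous polynomial $F_N$ of degree $N$.

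**Step 4: convergence.** We have $|F_N|\le M^{N+1}$ a.e. on $V$. By Fact 2.2, $|F_N|\le M(CM)^N$ on the complex unit polydisc. So $F=\sum_NF_N$ is analytic near $0$.

For a.e. $v\in V$ and all small $t$, we have $F(tv)=h_{0,v}(t)$. By tameness, $tv\in E$ and $f(tv)=F(tv)$ for a positive-measure set of pairs $(t,v)$. This gives a positive-measure set of points $tv$. ∎

### 3.3 Restriction to a Random Subspace

We now show that a generic restriction creates no new agreement with the property.

**Theorem 3.4.** *Let $\mathcal Q$ be $K$-determined, with $K\ge2$, and let $f:\mathbb R^n\to\mathbb R$ be Borel. For a.e. $A\in\mathbb R^{n\times K}$, every $h\in\mathrm{List}_{\mathcal Q}(f\circ A)$ equals $g\circ A$ for some $g\in\mathrm{List}_{\mathcal Q}(f)$.*

*Proof.* Choose countably many analytic functions $F_j$ on balls $B_j$, with agreement sets $S_j=\{x\in B_j:F_j(x)=f(x)\}$ of positive measure, so as to maximize $\gamma(\bigcup_jS_j)$. The maximum is attained, by taking a union along a maximizing sequence. Put $E=\mathbb R^n\setminus\bigcup_jS_j$.

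By maximality, the conclusion of Theorem 3.3 fails on $E$. So the pairs $(x,v)$ described in its hypothesis lie in a Borel null set $Z$. For linearly independent $u,w\in\mathbb R^K$, the map $A\mapsto(Au,Aw)$ is a linear surjection. Consequently, a.e. $A$ has the following two properties.

1. $(Au,Aw)\notin Z$ for a.e. $(u,w)$.
2. $A$ is not good for any $F_j$ that fails to extend to a member of $\mathcal Q_n$.

The second property is where we use that $\mathcal Q$ is $K$-determined.

Fix such an $A$, and let $h\in\mathcal Q_K$ agree with $f\circ A$ on a set $T$ of positive measure. If $T\cap A^{-1}(E)$ had positive measure, then a positive-measure set of lines $u+tw$ would meet it in positive length. These lines would have $(Au,Aw)\in Z$, contrary to property 1.

So $T\cap A^{-1}(S_j)$ has positive measure for some $j$. By the identity principle, $h=F_j\circ A$ on the convex set $A^{-1}(B_j)$, so $A$ is good for $F_j$. By property 2, $F_j$ extends to some $g\in\mathcal Q_n$. Then $g\in\mathrm{List}_{\mathcal Q}(f)$ and $h=g\circ A$. ∎

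### 3.4 Evaluation at an Arbitrary Point

A subspace through a prescribed point $p$ is not generic, so Theorem 3.4 does not apply to it. The overlap check in Eval makes up for this.

**Lemma 3.5.** *Fix a Borel function $f$, a meromorphic function $g$ and a point $p$. For a.e. $Y=[y_1,y_2]$ the following holds. If $h\in\mathrm{List}_{\mathcal P}(f\circ[Y,p])$ and $h(u,0)=g(Yu)$ for a.e. $u\in\mathbb R^2$, then $h=g\circ[Y,p]$.*

*Proof.* Let $\mathcal B$ be the set of $Y$ for which the statement fails. For $s\in\mathbb R^2$, put $Y_s=[y_1+s_1p,\ y_2+s_2p]$. Then
$$[Y_s,p]=[Y,p]\,T_s,\qquad\text{where }T_s(u,u_3)=(u,\ u_3+\langle s,u\rangle).$$
Since $T_s$ is invertible, composition with $T_s$ maps the list of $f\circ[Y,p]$ onto the list of $f\circ[Y_s,p]$.

Fix $Y$ with $y_1$ regular for $g$. Suppose $Y_s\in\mathcal B$. Then some $h'\in\mathrm{List}_{\mathcal P}(f\circ[Y,p])$ differs from $g\circ[Y,p]$, yet agrees with it a.e. on the plane $u_3=\langle s,u\rangle$. There are countably many candidates $h'$, and each agrees with $g\circ[Y,p]$ only on a null subset of $\mathbb R^3$. By Fubini's theorem, this happens only for a null set of $s$.

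For each $s$, the map $Y\mapsto Y_s$ is a translation. A second application of Fubini's theorem shows that $\mathcal B$ is null. ∎

*Proof of Lemma 3.1.* For part 1, consider a call $\mathrm{Fit}(M)$. Almost surely its first column $y_1$ is regular for $g$, so $g\circ M$ fits the queried values. By Lemma 3.2 it is the only fit. Thus $h_0=g\circ A$ and $h=g\circ[y_1,y_2,p]$. The overlap check passes, and Eval returns $g(p)$ by Lemma 2.5.

For part 2, suppose Step 1 does not reject. Lemma 3.2 puts $h_0$ in $\mathrm{List}_{\mathcal P}(f\circ A)\subseteq\mathrm{List}_{\mathcal Q}(f\circ A)$. By Theorem 3.4, $h_0=g\circ A$ for some $g\in\mathrm{List}_{\mathcal Q}(f)$. Take the first such $g$ in a fixed enumeration of the list.

The list is countable, so almost surely Lemmas 2.5 and 3.5 hold for all of its members at once. If $\mathrm{Eval}(p)$ does not reject, then $h\in\mathrm{List}_{\mathcal P}(f\circ[y_1,y_2,p])$ by Lemma 3.2. The overlap check and Lemma 3.5 give $h=g\circ[y_1,y_2,p]$. By Lemma 2.5, the returned value is $g(p)$. ∎

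## 4 Testing Functional Equations

Let $\mathcal M$ be the property of extending meromorphically to $\mathbb C^n$. Let $\mathcal S\subseteq\mathcal M$ consist of the meromorphic solutions of the given system. Both are linear-invariant.

Both also meet our measurability convention. Their members are quotients $a/b$ of entire functions, and we use the pairs $(a,b)$ as parameters. A point is regular exactly when $a/b$ is bounded near it in $\mathbb C^n$, and the equations can be checked at rational points. These are Borel conditions.

Theorem 1.3 rests on two lemmas.

**Lemma 4.1.** *$\mathcal M$ is $2$-determined.*

**Lemma 4.2.** *$\mathcal S_s$ has dimension at most $m\binom{s+m-1}{s}$.*

*Proof of Theorem 1.3, assuming these lemmas.* Run Algorithm 1 with $\mathcal P=\mathcal S$ and $k=2$, adding the following step before accepting.

> For each equation, sample a Gaussian tuple $X$ and call $\mathrm{Eval}(L_iX)$ for each of its terms. **Reject** if some value is $*$, or if the values violate the equation.

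Apply Lemma 3.1 with $\mathcal Q=\mathcal M$. By part 1, a solution is accepted with probability $1$.

For arbitrary $f$, part 2 gives a function $g\in\mathcal M_n$, determined by Step 1, such that every call to Eval rejects or returns the value of $g$. If $g\notin\mathcal S_n$, then the left side of some equation is a nonzero holomorphic function on the connected set of complex tuples that avoid the singularities of $g$. It is nonzero at a.e. real $X$, so the new step rejects almost surely. If $g\in\mathcal S_n$ and $\mathrm{dist}_{\mathcal D}(f,\mathcal S)>\varepsilon$, then Step 2 rejects with probability at least $2/3$, as before.

The number of queries is at most $d_2+1+(m+\lceil2/\varepsilon\rceil)(d_3+2)$. By Lemma 4.2, this is $O(m^5+m^4/\varepsilon)$. Finally, $\mathcal S$ is finite-dimensional and satisfies (c) of Theorem 1.2, so it satisfies (d). ∎

### 4.1 Meromorphic Extension

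*Proof of Lemma 4.1.* Suppose $F:B\to\mathbb R$ has a non-null set of good $n\times2$ matrices. By Lemma 2.4 and Fubini's theorem, there are a point $x\in B$ and a bounded set $V$ of positive measure such that $[x,y]$ is good for all $y\in V$. For these $y$, the germ $t\mapsto F(x+ty)$ extends meromorphically to $\mathbb C$.

Let $\Delta\supseteq V$ be a polydisc centered at $0$. By Fact 2.3, $\varphi(y,t)=F(x+ty)$ extends meromorphically to $\Delta\times\mathbb C$. The formula for $\varphi$ stays valid on the connected set where $|ty|$ is small. So, for every $t\ne0$, the function $z\mapsto\varphi(z/t,t)$ extends $F(x+z)$ to $t\Delta$. Letting $|t|\to\infty$ extends $F$ to $\mathbb C^n$. ∎

### 4.2 The Dimension of the Solution Set

*Proof of Lemma 4.2.* We use only the non-degenerate equation, so we may assume that it has $m$ terms. Substitute $x_j=\alpha_jx+\beta_jy$ with generic scalars $\alpha_j,\beta_j$. The terms become nonzero forms $\ell_iX=a_ix+b_iy$, where now $X=(x,y)$, and no two of them are proportional.

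Fix $g\in\mathcal S_s$. Put $u(X)=(g(\ell_iX))_{i\le m}$. This map is holomorphic on a connected dense open set $U_0\subseteq\mathbb C^{2s}$, the complement of an analytic set, and $\Phi\circ u\equiv0$.

**Step 1: a relation with non-vanishing derivatives.** Let $\mathcal F$ be the closure of $\{\Phi\}$ under partial differentiation, substitution of rational numbers for variables, and rational linear combination. This family is countable and does not depend on $g$. Call $\Psi\in\mathcal F$ a *relation* if $\Psi\not\equiv0$ and $\Psi\circ u\equiv0$.

Let $I\subseteq\{1,\dots,m\}$ be a minimal set such that some relation $\Psi_0$ depends only on the variables in $I$. Clearly $I\neq\emptyset$.

Fix $i\in I$, and suppose that $(\partial_i^j\Psi_0)\circ u\equiv0$ for all $j$. By Taylor's formula, $\Psi_0\circ u$ still vanishes when the $i$th argument is replaced by any constant. Some rational constant leaves $\Psi_0$ nonzero, contradicting the minimality of $I$. Hence some $\Psi_i=\partial_i^j\Psi_0$ is a relation with $(\partial_i\Psi_i)\circ u\not\equiv0$.

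A rational combination $\Psi$ of the $\Psi_i$, chosen outside finitely many proper subspaces, therefore satisfies
$$\Psi\circ u\equiv0,\qquad(\partial_i\Psi)\circ u\not\equiv0\quad\text{for every }i\in I.$$

**Step 2: a differential system.** Consider the vector of derivatives
$$J(X)=\big(\partial^\alpha g(\ell_iX)\big)_{i\in I,\ |\alpha|<m}.$$
It has at most $m\binom{s+m-1}{s}$ coordinates, and these include $u_i(X)$ for $i\in I$. Let $O$ be the open set of such vectors at which $\partial_i\Psi\ne0$ for all $i\in I$. The set $U=\{X\in U_0:J(X)\in O\}$ is open, dense and connected.

Differentiate $\Psi\circ u\equiv0$ exactly $m$ times in the direction $(\lambda v,\mu v)$, where $v\in\mathbb C^s$. This gives
$$\sum_{i\in I}(a_i\lambda+b_i\mu)^m\,\partial_i\Psi(u(X))\,\partial_v^mg(\ell_iX)=R(J(X),\lambda,\mu,v).$$
Here $R$ depends only on $I$ and $\Psi$. It is entire in its first argument and polynomial in the others.

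The $m$th powers of at most $m$ pairwise non-proportional binary linear forms are linearly independent. We can therefore solve for each $\partial_v^mg(\ell_iX)$. Polarizing in $v$ expresses every derivative of order $m$ as a holomorphic function of $J\in O$. Thus
$$dJ=\Lambda(J)\,dX\qquad\text{on }U,\tag{4}$$
where $\Lambda$ is a holomorphic matrix function on $O$ that depends only on $I$ and $\Psi$.

Choose a real rational point $X_0\in U$, and let $\theta(g)=J(X_0)$, padded with zeros. Taking the first valid triple $(I,\Psi,X_0)$ in a fixed enumeration makes $\theta$ a Borel map.

**Step 3: the charts.** Let $z_*\in\mathbb R^s$ be a regular point of $g$. Fix $i\in I$ and a linear map $\sigma$ with $\ell_i\sigma=\mathrm{id}$. The point $\sigma z_*$ need not lie in $U$, so we recover $g$ by averaging over a circle around it.

A complex line through $\sigma z_*$ that meets $U$ has only countably many points outside $U$. So there is a small $w\in\mathbb C^{2s}$ such that:

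- the circle $\{\sigma z_*+\zeta w:|\zeta|=1\}$ lies in $U$;
- $g$ is holomorphic near the disc $\{z_*+\zeta\ell_iw:|\zeta|\le1\}$.

Both conditions are open, so we may take $w$ rational. Choose a polygon in $U$ with rational vertices, from $X_0$ to a point $X_1$ such that the segment from $X_1$ to $\sigma z_*+w$ lies in $U$.

For a vector $\theta$ and a point $z$, solve (4) as an ordinary differential equation with initial value $\theta$. Follow the polygon, then the segment from $X_1$ to $\sigma z+w$, then the circle $\sigma z+\zeta w$. Let $H(\theta,z)$ be the average over that circle of the coordinate of the solution corresponding to $g(\ell_iX)$.

The solution exists for an open set of pairs $(\theta,z)$, and $H$ is holomorphic on that set. For $\theta=J(X_0)$ and $z$ near $z_*$, the solution is $J$ itself. The mean value property then gives $H(\theta(g),z)=g(z)$.

The function $H$ is specified by $I,\Psi,i,w$ and the polygon, so only countably many functions $H$ arise as $g$ and $z_*$ vary. Their real parts, restricted to products of rational real balls, are the charts required by Definition 2.1. ∎

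## 5 The Lower Bound

This section does not use finite dimensionality.

**Theorem 5.1.** *Suppose $\mathcal P$ is not $k$-determined, where $k\ge2$. Then, for some $n>k$, every tester for $\mathcal P_n$ with $\mathcal D=\gamma$ and $\varepsilon=1/2$ makes $\Omega(n)$ queries. The implied constant is absolute.*

Taking $k$ large gives (a)$\Rightarrow$(b).

*Proof.* **Step 1: many good hyperplanes.** Let $F$ be an analytic function on a convex open subset of $\mathbb R^N$ that witnesses the failure of Definition 1.1. No surjective $A$ is good for $F$, since composing with a right inverse of $A$ would extend $F$. So there is a largest $s$ for which the good $N\times s$ matrices form a non-null set, and $k\le s<N$. Put $n=s+1$.

The pairs $(A,T)\in\mathbb R^{N\times n}\times\mathbb R^{n\times s}$ with $AT$ good have positive measure, while a.e. $A$ is not good. Replace $F$ by $F\circ A$ for a suitable $A$. We obtain a function $F$ on a convex open set $B\subseteq\mathbb R^n$ that does not extend to a member of $\mathcal P_n$, but has a non-null set of good $n\times(n-1)$ matrices.

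Call a hyperplane $H$ *good* if it is the image of a good matrix. Then $F|_{H\cap B}$ extends to a meromorphic function $h_H$ on $H$. Moreover, $h_H$ composed with any linear surjection onto $H$ belongs to $\mathcal P$.

By Lemma 2.4 and Fubini's theorem, some nonzero $e\in B$ lies on a positive-measure set of good hyperplanes. Choose coordinates $\mathbb R^n=\mathbb R\times\mathbb R^s$ with $e=(1,0)$. The hyperplanes through $e$ are $H_v=\mathbb R\times v^\perp$ for $v\in\mathbb R^s\setminus\{0\}$.

After a linear change of coordinates on $\mathbb R^s$, we may write $v=(1,w)$ with $w=0$ a density point of the good hyperplanes. A further linear change replaces $w$ by $\lambda w$, for any $\lambda>0$ we choose. A uniformly random direction $v$ gives $w$ a fixed absolutely continuous law. Taking $\lambda$ small, we may therefore assume
$$\Pr_v[H_v\text{ is good}]\ge0.999.\tag{5}$$

**Step 2: the hard function.** Let $U$ be the set of points $x$ that lie on some good $H_v$ and are regular for $h_{H_v}$. For such $x$, put $f(x)=h_{H_v}(x)$. This is well defined. Indeed, two good hyperplanes through $x$ both contain the line through $e$ and $x$, and their functions agree on that line near $e$.

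The graph of $f$ is Suslin. By Lusin's separation theorem, $f$ extends to a Borel function on $\mathbb R^n$.

We claim that each $g\in\mathcal P_n$ agrees with $f$ only on a null subset of $U$. Otherwise, a positive-measure set of lines through $e$ would meet the agreement set in positive length. Each such line lies in a good hyperplane $H$, and $f=h_H$ on the line outside a discrete set. So $g=h_H$ a.e. on the line. It follows that $g=F$ on a positive-measure subset of $B$. Thus $g$ extends $F$, a contradiction.

**Step 3: two distributions.** Let $G$ be an $s\times s$ standard Gaussian matrix. Let $v$ be an independent uniform unit vector, and let $\Pi_v$ be the orthogonal projection onto $v^\perp$. Define
$$f_{\rm yes}(x_0,x')=f(x_0,\Pi_vGx'),\qquad f_{\rm no}(x_0,x')=f(x_0,Gx').$$

Suppose $H_v$ is good. The map $(x_0,x')\mapsto(x_0,\Pi_vGx')$ is almost surely a surjection onto $H_v$, and composition with a surjection preserves regular and singular points. So $f_{\rm yes}$ satisfies $\mathcal P$ with probability at least $0.999$.

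For $f_{\rm no}$, draw $(x_0,x')\sim\gamma$ and then a uniform unit vector $v'$ orthogonal to $Gx'$. The vector $v'$ is uniformly distributed, and given $v'$, the point $(x_0,Gx')$ has a density on $H_{v'}$. By (5), this point lies in $U$ with probability at least $0.999$. Markov's inequality and Step 2 now give $\mathrm{dist}_\gamma(f_{\rm no},\mathcal P)\ge0.9$ with probability at least $0.99$.

**Step 4: indistinguishability.** Fix the randomness of a tester that makes $q\le s/2$ queries. On query $(x_0,x')$, reveal the whole vector $\Pi_vGx'$ or $Gx'$, as the case may be. By Gram–Schmidt, we may assume that the queried vectors $x'$ are orthonormal. Even for an adaptive tester, the answers are then $q$ independent standard Gaussian vectors. They lie in a random hyperplane of $\mathbb R^s$ in the first case, and in $\mathbb R^s$ in the second.

Both laws are rotation-invariant, so their total variation distance equals that of their Gram matrices. By the Bartlett decomposition, the Gram matrices are the same function of independent variables whose laws differ in only $q$ places. In those places the laws are $\chi^2_a$ and $\chi^2_{a+1}$, with $a\ge s/2$. The Hellinger affinity of each such pair is
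$$\frac{\Gamma(a/2+1/4)}{\sqrt{\Gamma(a/2)\,\Gamma(a/2+1/2)}}=1-O(1/a).$$
So the total variation distance is $O(\sqrt{q/s})$. A tester must distinguish the two distributions with advantage at least $0.3$, which forces $q=\Omega(n)$. ∎

**Example 5.2.** Consider the affine-invariant equation
$$f(x)^2-3f(x+y)^2+3f(x+2y)^2-f(x+3y)^2=0.$$
Its real-analytic solutions are the affine functions and the functions $\pm\sqrt Q$, where $Q$ is an everywhere positive polynomial of degree at most $2$.

The germ at $0$ of $\sqrt{1+x_1^2+\dots+x_{n-1}^2-x_n^2}$ does not extend to such a solution. Its restrictions to an open set of hyperplanes do. This class is therefore not $k$-determined for any $k$, and by Theorem 5.1 it is not testable with a number of queries independent of $n$.

## 6 Estimating the Distance

We prove (b)$\Rightarrow$(d). Let $\mathcal P$ be $k$-determined and let $\eta\in(0,1)$. Set
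$$K=\max\{k,\lceil10^4/\eta^4\rceil\},\qquad N=\lceil4d_K/\eta+100/\eta^2\rceil.$$

Let $\nu$ be the law of $\rho\sigma$, where $\sigma$ is uniform on the unit sphere of $\mathbb R^K$ and $\rho$ is uniform in $[1,1+c\eta/\sqrt n]$. Choose the absolute constant $c>0$ so that $\mathcal N(0,\rho^2I_n)$ is always within $\eta/4$ of $\gamma$ in total variation. The law $\nu$ is absolutely continuous.

> **Algorithm 2.** Sample a standard Gaussian matrix $A\in\mathbb R^{n\times K}$ and points $u_1,\dots,u_N\sim\nu$. Query each $f(Au_i)$. Let $b$ be the largest fraction of these values that a single $h\in\mathcal P_K$ fits. Output $1-b$.

For $g\in\mathrm{List}_{\mathcal P}(f)$, let $S_g$ be its agreement set with $f$. Remove null sets to make these sets disjoint. Then
$$\mathrm{dist}_\gamma(f,\mathcal P)=1-\max_g\gamma(S_g),$$
where an empty maximum is $0$. Let $b_g$ be the fraction of indices $i$ with $Au_i\in S_g$.

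By Lemma 3.2, almost surely every $h$ that fits more than $d_K$ of the values lies in $\mathrm{List}_{\mathcal P}(f\circ A)$. By Lemma 2.4 and Theorem 3.4, it equals $g\circ A$ for some $g\in\mathrm{List}_{\mathcal P}(f)$. Conversely, each such $g\circ A$ is a candidate for $h$. Hence, almost surely,
$$\max_gb_g\le b\le\max_gb_g+\eta/4.\tag{6}$$

It remains to compare $b_g$ with $\gamma(S_g)$. Define
$$\phi_g(x)=\Pr_\rho[\rho x\in S_g],\qquad a_g=\mathbb E_\sigma\,\phi_g(A\sigma)=\mathbb E[b_g\mid A].$$
Then $\sum_g\phi_g\le1$, and $|\mathbb E\,a_g-\gamma(S_g)|\le\eta/4$ by the choice of $c$.

For fixed $\sigma$ and $\sigma'$, the vectors $A\sigma$ and $A\sigma'$ are standard Gaussians with correlation $\langle\sigma,\sigma'\rangle$. The Hermite expansion bounds the covariance of $\phi_g(A\sigma)$ and $\phi_g(A\sigma')$ by $|\langle\sigma,\sigma'\rangle|\,\mathbb E_\gamma\phi_g$. Since $\mathbb E|\langle\sigma,\sigma'\rangle|\le K^{-1/2}$, we obtain
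$$\sum_g\mathrm{Var}(a_g)\le K^{-1/2},\qquad\sum_g\mathbb E(b_g-a_g)^2\le1/N.$$

By Chebyshev's inequality and a union bound, with probability at least $1-0.32$ every $g$ satisfies both $|a_g-\mathbb E\,a_g|\le\eta/4$ and $|b_g-a_g|\le\eta/4$. Together with (6), this shows that the output is within $\eta$ of the distance. This completes the proof of Theorem 1.2. ∎

For a fixed system of equations, and for a fixed $\Gamma$ in Corollary 1.4, $d_K$ is polynomial in $K$. In these cases the estimator makes $\mathrm{poly}(1/\eta)$ queries.

## Appendix A: Proof of Corollary 1.4

The class is linear-invariant. Its parameters $(W,\theta)$ show that $d_s\le rs+w$. By Theorem 1.2, it suffices to prove that it is $k$-determined for $k=2r+2$.

Let $F:B\to\mathbb R$ have a non-null set of good $n\times k$ matrices. Let $V$ be the span of the gradients of $F$ on $B$. We first show that $\dim V\le r$.

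Suppose not. Then $\det(\langle\nabla F(x_i),y_j\rangle)_{i,j\le r+1}$ is a nonzero analytic function of the points $x_i,y_j\in B$. By Lemma 2.4, it is nonzero for some good matrix $A=[x_1,\dots,x_{r+1},y_1,\dots,y_{r+1}]$. The gradients of $F\circ A$ at $e_1,\dots,e_{r+1}$ are then linearly independent. But all gradients of a member of $\mathcal P_k$ lie in the row space of its matrix $W$, which has dimension at most $r$. This is a contradiction.

Let $\pi$ be the orthogonal projection onto $V$. Since $B$ is convex, $F=\bar F\circ\pi$ for an analytic function $\bar F$ on $\pi(B)$. Choose a good $A$ such that $\pi A$ maps onto $V$, and let $h\in\mathcal P_k$ extend $F\circ A$.

The derivatives of $h$ along $\ker(\pi A)$ vanish on an open set, hence everywhere. So $h=\bar h\circ\pi A$ for an analytic function $\bar h$ on $V$. It agrees with $\bar F$ on an open subset of $\pi(B)$, hence on all of $\pi(B)$. Choose a linear map $S$ with $\pi AS=\pi$. Then $h\circ S=\bar h\circ\pi$ belongs to $\mathcal P_n$ and extends $F$. ∎
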